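\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Existential descent in any characteristic]{Descent for existential integrals over local fields of any characteristic}
\author{Claude}
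\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C98, 11U09; Secondary 11S40, 12J25, 14B05}
\keywords{Descent for integrability, local fields of positive characteristic, existential formulas, Serre-Poincar\'e series}

\begin{document}

\begin{abstract}
Cluckers and Stout proved that the integrability index of an existentially definable function cannot increase in a finite extension of $p$-adic fields, and transferred this to large positive characteristic. We prove descent over every non-Archimedean local field, with parameters, for functions on bounded domains that are defined by closed conditions on any number of integral witnesses, or by any existential formula with at most three quantifiers. Descent holds along an extension if and only if the extension is separable. The main tool is an inequality between the volumes of projections of a variety over the two fields, proved without cell decomposition or resolution of singularities. As an application, we obtain descent for the Serre-Poincar\'e series and the Minkowski dimensions of polynomial images.
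\end{abstract}

\maketitle

\section{Introduction}

Suppose that one existential formula defines functions $f_K$ and $f_L$ over two local fields $K\leq L$. Can $f_L$ be less singular than $f_K$? Cluckers and Stout \cite{CS} showed that for $p$-adic fields it cannot, and called this phenomenon descent. By a transfer principle they also obtained descent over $\FF_q((t))$, for formulas without parameters and for characteristic above a bound that depends on the formula.

Their proof rests on cell decomposition, which is not available over a fixed field $\FF_q((t))$. Existential sets are also different in nature there. The set of $p$-th powers in $\FF_q[[t]]$ has Minkowski dimension $1/p$, and the nowhere submersive map $(y_i)_i\mapsto\sum_{i<p}t^iy_i^p$ is surjective. Even the positivity of the integrability index of $1/g$, for $g$ a polynomial or an analytic function, is the subject of recent work of Glazer and Hendel \cite{GH}. In this paper we prove descent in the presence of quantifiers with no condition on the characteristic, and we determine the extensions along which it holds.

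\subsection{}
We begin with a counting problem. Let $K$ be a non-Archimedean local field, $V\subseteq\bA^m$ a closed subvariety over $K$, and $\psi\colon\bA^m\to\bA^n$ a polynomial map over $\cO_K$. For a finite extension $M$ of $K$, with uniformizer $\pi_M$ and residue cardinality $q_M$, put $X_M=\psi(V(M)\cap\cO_M^m)$. Let $N_{k,M}$ be the number of classes modulo $\pi_M^k$ that meet $X_M$, and write $q_M^{\lambda_M}$ for the radius of convergence of the \emph{Serre-Poincar\'e series}
\[
\sum_{k\geq0}N_{k,M}\,q_M^{-k(n+1)}T^k .
\]

\begin{theorem}[Descent for the Serre-Poincar\'e series]\label{th:serre}
Let $L/K$ be separable, of degree $d$ and ramification index $e_{L/K}$. Then
\[
N_{k,K}^{\,d}\leq q_K^{o(k)}\,N_{e_{L/K}k,\,L}\qquad(k\to\infty).
\]
In particular $\lambda_L\leq\lambda_K$, and the upper and lower Minkowski dimensions of $X_K$ are at most the corresponding dimensions of $X_L$.
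\end{theorem}

For $p$-adic fields and $\psi$ the identity, the inequality $\lambda_L\leq\lambda_K$ is \cite[Thm.~1.1]{CS}.

\subsection{}
We now turn to integrals. For a definable function $f\colon X\subseteq\VF^n\to\VF$, the $M$-index of \cite{CS} is
\[
\ind^M_X(|f|)=\sup\Bigl\{s>0 \Bigm| \int_{X_M}|f_M|_M^s\,dx<+\infty\Bigr\},\qquad\sup\emptyset=0 .
\]
Our formulas may have parameters from $K$. Quantifier-free formulas are Boolean combinations of inequalities $|P|\leq|Q|$ between polynomials; an equation is the case $Q=0$.

\begin{definition}\label{def:proper}
A formula $(\exists y\in\cO^m)\,\varphi(x,y)$ is \emph{proper} if $\varphi$ is built with $\wedge$ and $\vee$ from inequalities $|P(x,y)|\leq|Q(x,y)|$ and from arbitrary quantifier-free formulas in $x$ alone. A function $f\colon X\to\VF$ is \emph{properly definable} (for $L/K$) if there are a proper formula and polynomials $P,Q$ such that, for $M\in\{K,L\}$ and almost all $x\in M^n$:
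\begin{enumerate}
\item $x\in X_M$ if and only if $x$ has a witness $y$;
\item every witness satisfies $Q(x,y)\neq0$ and $f_M(x)=P(x,y)/Q(x,y)$.
\end{enumerate}
\end{definition}

Proper formulas define all quantifier-free sets, the sets $X_M$ above, and the set of $x$ for which a family of projective varieties $Y_x$ has a rational point. The last class includes power and Artin--Schreier conditions. The integrals behind both Poincar\'e series in \cite{CS} have properly definable data.

\begin{theorem}[Descent for the $K$-index]\label{th:index}
Let $L/K$ be a finite separable extension of non-Archimedean local fields of any characteristic. Let $f\colon X\subseteq\VF^n\to\VF$ be existentially definable with parameters from $K$, with $X_K$ bounded. Then
\begin{equation}\label{eq:descent}
\ind^L_X(|f|)\leq\ind^K_X(|f|)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is properly definable;
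\item[(b)] the graph of $f$ is defined with at most three existential quantifiers or, more generally, its points together with their witnesses lie on a variety of dimension at most $n+3$;
\item[(c)] resolution of singularities, as stated in Section \ref{sec:proper}, holds in the characteristic of $K$.
\end{enumerate}
For every finite inseparable extension $L/K$, the inequality \eqref{eq:descent} fails for some $f$ as in \textup{(a)}. If the defining data involve no parameters, then separability is not needed.
\end{theorem}

Theorem \ref{th:index} falls short of the full analogue of \cite[Thm.~1.2]{CS} in two respects. First, for a completely general existential formula in characteristic $p$ the result is conditional. The difficulty is that inequations on the witnesses leave their size uncontrolled. Inequations are also the point where resolution enters the decidability theorem of Denef and Schoutens \cite{DS}; see \cite{ADF}. Second, on unbounded domains we prove descent only with the loss of an arbitrarily small power of the height (Theorem \ref{th:weighted}). We do not know how to remove either restriction.

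\subsection{}
Both theorems come from the following inequality, which is unconditional and applies to every variety. Here $|\cdot|$ is the absolute value of $K$, extended to $L$, and $\mu_M$ is the normalized Haar measure.

\begin{theorem}[Descent for volumes]\label{th:volume}
Let $L/K$ be separable of degree $d$, and let $V\subseteq\bA^{n}\times\bA^m$ be a closed subvariety over $K$. For a box $B=\{z\mid|z_j|\leq r_j\text{ for all }j\}$, let $X_M(B)$ be the projection of $V(M)\cap B$ to $M^n$. Let $\eta,A>0$. For all sufficiently large $H$ and all boxes with $H^{-1}\leq r_j\leq H$, one has
\[
\mu_K(X_K(B))\leq H^{\eta}\,\mu_L(X_L(B))^{1/d}+H^{-A}.
\]
\end{theorem}

Balls show that the exponent $1/d$ is optimal. The sets $\{x\in\cO^2\mid|x_1x_2|\leq H^{-1}\}$ show that $H^\eta$ cannot be replaced by a constant.

\subsection{}
Let us describe the proof. A sequence of counterexamples gives a real valuation on a function field that contains all Frobenius components of $x$. For this valuation, coordinates of nearly extremal Jacobian have almost bounded Hasse derivatives of every order. Their Taylor polynomials give charts which are defined over $K$ and can therefore be evaluated on $L$. We use the charts twice. Charts along the fibres bound the projection over $K$ from above, and a chart in all variables bounds the projection over $L$ from below.

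Several ingredients come from elsewhere. Frobenius components are the $\lambda$-functions from the model theory of imperfect fields. The ultrafilter argument is in the spirit of Hrushovski's coarse dimension \cite{Hru}. The extremal Jacobian is a form of Temkin's K\"ahler seminorm \cite{Tem}, and Lemma \ref{le:hasse} is an elementary counterpart of results of Gabber and Ramero on differentials of valuation rings \cite[Ch.~6]{GR}. Gressman \cite{Gre} combines maximal determinants with B\'ezout's theorem to estimate real sublevel sets. The use of Taylor polynomials of large fixed order goes back to Yomdin \cite{Yom}. Proposition \ref{prop:greenberg} is a variant of Greenberg's theorem \cite{Gbg}, and Section \ref{sec:proper} adapts the argument of \cite{DS} to a generic fibre.

\section{Local fields and Frobenius coordinates}

\subsection{Notation and conventions}
We fix a uniformizer $t$ of $K$ and put $q=q_K$, so that $|t|=q^{-1}$. Except in Example \ref{ex:insep} and at the end of the proof of Theorem \ref{th:index}, the extension $L/K$ is separable of degree $d$. The letter $M$ stands for $K$ or $L$, and $d_M=[M:K]$. Thus $|\cdot|_M=|\cdot|^{d_M}$, and a ball of radius $\rho$ in $M$ has measure between $(\rho/q)^{d_M}$ and $\rho^{d_M}$.

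Tuples carry the maximum norm, and $\mu_M$ also denotes outer measure. We write $z=(x,y)$ with $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$, and $\pr(z)=x$. After adding a dummy variable we may assume $m\geq1$. The letter $c$ denotes positive constants which are independent of $H$ and may change from line to line.

\subsection{Frobenius coordinates}
Suppose that $K$ has characteristic $p>0$. For $e\geq0$ define
\[
\Theta_e\colon M^{p^e}\to M\colon(a_i)_i\mapsto\sum_{0\leq i<p^e}t^ia_i^{p^e}.
\]
We have $[M:M^p]=p$, where $M^p$ is the subfield of $p$-th powers, and $t\notin M^p$ by separability. Hence $\Theta_e$ is a continuous additive bijection. It is therefore an isomorphism of locally compact groups, and it multiplies Haar measure by a positive constant. Over $K$ we moreover have
\begin{equation}\label{eq:orthK}
|\Theta_e(a)|=\max_i|t^ia_i^{p^e}|.
\end{equation}

We apply $\Theta_e$ to tuples coordinatewise, and we write $x^{(e)}=\Theta_e^{-1}(x)$. With a suitable indexing, $x^{(e)}=\Theta_1(x^{(e+1)})$. This gives inclusions of polynomial rings $K[x^{(e)}]\subseteq K[x^{(e+1)}]$. Put
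\[
R=\bigcup_eK[x^{(e)}],\qquad F=\operatorname{Frac}R .
\]
Then $F=F^p(t)$. We view elements of $R[y]$ as functions on $K^{n+m}$. By \eqref{eq:orthK}, each of them is bounded by a power of $H$ on $\{|z|\leq H\}$, for $H\geq2$.

In characteristic zero we let $\Theta_e$ be the identity, so that $x^{(e)}=x$ and $R=K[x]$.

\subsection{Two estimates for measures}

\begin{lemma}\label{le:small}
Let $0\neq g\in R[y]$ and $A>0$. There is a $C$ such that, for all large $H$,
\[
\mu_K\{z\in K^{n+m}\mid|z|\leq H,\ |g(z)|\leq H^{-C}\}\leq H^{-A}.
\]
The same holds for $0\neq g\in R$ on $K^n$.
\end{lemma}

\begin{proof}
After applying $\Theta_e^{-1}$, it suffices to show the following for a nonzero polynomial $g$ in $r$ variables: there is a $\kappa>0$ such that $\{|a|\leq H,\ |g(a)|\leq\varepsilon\}$ has measure at most $cH^r\varepsilon^\kappa$ whenever $\varepsilon\leq1\leq H$. We use induction on $r$. We may assume that $g$ has degree $D>0$ in $a_r$, with leading coefficient $g_0$. The part where $|g_0|\leq\varepsilon^{1/2}$ is bounded by induction. On the rest, $a_r$ lies within $\varepsilon^{1/(2D)}$ of one of $D$ roots.
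\end{proof}

\begin{lemma}\label{le:bezout}
Let $w=(w_1,\dots,w_r)$ be quotients of polynomials of degree at most $D$ in $r$ variables over $M$, with Jacobian determinant $J$. Let $S\subseteq M^r$ be a Borel set on which $J$ and the denominators have no zeros. Then
\[
\int_S|J|_M\,d\mu_M\leq D^r\mu_M(w(S)).
\]
\end{lemma}

\begin{proof}
The points of $S$ in a fibre of $w$ are nondegenerate solutions of $r$ equations of degree at most $D$. By B\'ezout's theorem there are at most $D^r$ of them. Now apply the change of variables formula.
\end{proof}

\section{Limit valuations and Taylor charts}

\subsection{Limit valuations}\label{sec:limit}
Suppose that we are given reals $H_\nu\to\infty$, sets $\Omega_\nu\subseteq\{z\in K^{n+m}\mid|z|\leq H_\nu\}$, outer measures $\sigma_\nu$ on $\Omega_\nu$, and $\lambda\in\RR$, such that
\[
\sigma_\nu(\Omega_\nu)\geq H_\nu^{-\lambda+o(1)} .
\]
Let $\Omega$ be the disjoint union of the $\Omega_\nu$. On $\Omega_\nu$ we abbreviate $H_\nu$ to $H$, and for $S\subseteq\Omega$ we put $S_\nu=S\cap\Omega_\nu$.

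Call $S$ \emph{small} if there is a $\delta>0$ with $\sigma_\nu(S_\nu)\leq H^{-\lambda-\delta}$ for all large $\nu$. The small sets form a proper ideal, so we can fix an ultrafilter $\cU$ on $\Omega$ with no small member. A property holds for \emph{most} $z$ if it holds on a member of $\cU$. Each member of $\cU$ meets $\Omega_\nu$ for arbitrarily large $\nu$. Moreover,
\begin{equation}\label{eq:large}
S\in\cU\ \text{ and }\ \sigma_\nu(S_\nu)\leq cH^{-\kappa}\text{ for all large }\nu\quad\Longrightarrow\quad\kappa\leq\lambda .
\end{equation}

For $g\in R[y]$ define
\[
v(g)=\lim_{\cU}\frac{-\log|g(z)|}{\log H}\in\RR\cup\{+\infty\}.
\]
Then $v(gh)=v(g)+v(h)$ and $v(g+h)\geq\min(v(g),v(h))$, and $v$ vanishes on $K^\times$. So $\fp=v^{-1}(+\infty)$ is a prime ideal, and $v$ induces a real valuation on the fraction field of $R[y]/\fp$. In characteristic $p$, equation \eqref{eq:orthK} shows that all elements $g_i$ of this field satisfy
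\begin{equation}\label{eq:orth}
v\Bigl(\sum_{0\leq i<p}t^ig_i^p\Bigr)=p\min_iv(g_i).
\end{equation}

For the rest of this section we assume that $\fp=0$. Then each nonzero $g\in F(y)$ can be evaluated at most $z$, and for every $\delta>0$ most $z$ satisfy $H^{-v(g)-\delta}\leq|g(z)|\leq H^{-v(g)+\delta}$.

\subsection{Nearly extremal coordinates}
We consider a field $E=k(a_1,\dots,a_r)\subseteq F(y)$ in one of two situations:
\begin{itemize}
\item[(R)] the relative one, where $k=F$ and $a=y$;
\item[(A$_e$)] the absolute one of level $e$, where $k=K$ and $a=(x^{(e)},y)$.
\end{itemize}
In characteristic $p$, both have $k=k^p(t)$.

A \emph{coordinate system} is a tuple $w\in E^r$ such that $J_w=\det(\partial w/\partial a)$ is nonzero. It is a separating transcendence basis of $E/k$. Put
\[
\alpha(w)=v(w_1\cdots w_r/J_w),\qquad\alpha^*=\sup_w\alpha(w).
\]
We write $\alpha_\rel$ for $\alpha^*$ in situation (R), and $\alpha_e$ in situation (A$_e$).

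Since $E/k(w)$ is finite and separable, there is a unique $k$-algebra homomorphism
\[
\tau\colon E\to E[[s_1,\dots,s_r]]\colon g\mapsto\sum_I\tau_I(g)s^I
\]
with $\tau_0(g)=g$ and $\tau(w_j)=w_j(1+s_j)$. So $\tau_I$ is $w^I$ times the $I$-th Hasse derivative with respect to $w$.

\begin{lemma}\label{le:hasse}
Assume $\alpha^*<+\infty$ and let $\varepsilon>0$. There is a coordinate system $w$ such that
\[
v(\tau_I(g))\geq v(g)-\varepsilon|I|\qquad\text{for all }g\in E\text{ and all }I .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_0=\varepsilon$ in characteristic zero and $\varepsilon_0=\varepsilon/(rp)$ in characteristic $p$. Choose $w$ with $\alpha(w)\geq\alpha^*-\varepsilon_0$, and put $\theta_j=w_j\,\partial/\partial w_j$. If $\theta_jg\neq0$, then replacing $w_j$ by $g$ gives a coordinate system $w'$ with $\alpha(w')=\alpha(w)+v(g)-v(\theta_jg)$. Hence
\begin{equation}\label{eq:theta}
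v(\theta_jg)\geq v(g)-\varepsilon_0\qquad\text{for all }g\in E .
\end{equation}
In characteristic zero we have $\tau_I=\prod_j\binom{\theta_j}{I_j}$, and $v$ is trivial on $\mathbb{Q}$, so we are done.

In characteristic $p$, the field $E$ is the direct sum of the spaces $w^IE^p(t)$ with $0\leq I_j<p$. The derivation $\theta_j$ acts on $w^IE^p(t)$ as the scalar $I_j$. So the projection onto this summand is
\[
\prod_j\bigl(1-(\theta_j-I_j)^{p-1}\bigr),
\]
which by \eqref{eq:theta} lowers $v$ by at most $r(p-1)\varepsilon_0$. Using \eqref{eq:orth}, we can thus write each $g$ as $\sum_{i,I}t^iw^Ig_{i,I}^p$, where every term has value at least $v(g)-r(p-1)\varepsilon_0$.

Now expand each $g_{i,I}$ in the same way, and iterate. The loss at the $l$-th step is multiplied by $p^{l-1}$. After $l$ steps we obtain
\[
g=\sum_{i,I}t^iw^Ih_{i,I}^{p^l},\qquad v\bigl(t^iw^Ih_{i,I}^{p^l}\bigr)\geq v(g)-r(p^l-1)\varepsilon_0 .
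\]
We have $\tau(h^{p^l})\equiv h^{p^l}$ modulo $(s_1^{p^l},\dots,s_r^{p^l})$. So if all entries of a multi-index $I'$ are less than $p^l$, then
\[
\tau_{I'}(g)=\sum_{i,I}\binom{I}{I'}t^iw^Ih_{i,I}^{p^l}.
\]
For $I'\neq0$, the least such $l$ satisfies $p^l\leq p|I'|$. Therefore $v(\tau_{I'}(g))\geq v(g)-rp\varepsilon_0|I'|$.
\end{proof}

\subsection{Upper and lower bounds for volumes}
Let $w$ be a coordinate system. Choose $e$ with $w_j\in K(x^{(e)},y)$ for all $j$; in the absolute situation we take the given level. Let $\cG_w\subseteq K[x^{(e)},y]$ be a finite set of numerators and denominators for the $w_j$ and for $J_w$. For $\delta>0$, let $T_M(w,\delta,H)$ be the set of $M$-points, in the coordinates $(x^{(e)},y)$, at which no member of $\cG_w$ vanishes and
\[
|w_j|\leq H^{-v(w_j)+\delta}\ \ (1\leq j\leq r),\qquad|J_w|\geq H^{-v(J_w)-\delta}.
\]
We identify $T_K(w,\delta,H)$ with a subset of $K^{n+m}$ by means of $\Theta_e$. It contains most $z$. Lemma \ref{le:bezout} gives the following upper bound.

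\begin{lemma}\label{le:upper}
In situation \textup{(A$_e$)}, the set $T_M(w,\delta,H)$ has measure at most
\[
cH^{-d_M(\alpha(w)-(r+1)\delta)}.
\]
In situation \textup{(R)}, the same bound holds for each of its fibres over the $x^{(e)}$-space, with $c$ independent of the fibre. \qed
\end{lemma}

The next proposition is the matching lower bound. In situation (R), the polynomials in $\cG$ are to lie in $R[y]$, and they are evaluated with $x$ fixed at its value in $z$.

\begin{proposition}[Taylor charts]\label{prop:chart}
Assume $\alpha^*<+\infty$. Let $\delta>0$, and let $\cG$ be a finite set of nonzero polynomials in $k[a]$. For most $z$ there is a compact set $W\subseteq M^r$ such that
\begin{enumerate}
\item $|g|$ is constant on $W$, equal to $|g(z)|$, for each $g\in\cG$;
\item $\mu_M(W)\geq H^{-d_M(\alpha^*+\delta)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=\delta/(2r+2)$ and take $w$ as in Lemma \ref{le:hasse}. For a series in $E[[s]]$, put
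\[
v_\varepsilon\Bigl(\sum_Ib_Is^I\Bigr)=\inf_I\bigl(v(b_I)+2\varepsilon|I|\bigr).
\]
The series with $v_\varepsilon>-\infty$ form a ring, on which the ring operations and the derivations $\partial/\partial s_j$ are continuous for $v_\varepsilon$. By Lemma \ref{le:hasse},
\begin{equation}\label{eq:close}
v_\varepsilon(\tau(g)-g)\geq v(g)+\varepsilon\qquad(g\in E),
\end{equation}
and the truncation $\phi_N\in E[s]^r$ of $\tau(a)$ in degree $N$ tends to $\tau(a)$ as $N\to\infty$.

It follows that $g(\phi_N)$ tends to $g(\tau(a))=\tau(g)$ for each $g\in\cG$. Differentiating the identities $w_j(\tau(a))=w_j(1+s_j)$ shows that $\det(\partial\phi_N/\partial s)$ tends to
\[
\det(\partial\tau(a)/\partial s)=w_1\cdots w_r\,\tau(J_w^{-1}).
\]
Put $\Delta=w_1\cdots w_r/J_w$, so that $v(\Delta)=\alpha(w)\leq\alpha^*$. By \eqref{eq:close} we can fix $N$ such that
\[
v_\varepsilon\bigl(g(\phi_N)-g\bigr)\geq v(g)+\varepsilon\quad(g\in\cG),\qquad
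v_\varepsilon\bigl(\det(\partial\phi_N/\partial s)-\Delta\bigr)\geq v(\Delta)+\varepsilon .
\]

These are estimates for finitely many polynomials in $s$, so they involve only finitely many elements of $E$. For most $z$, all these elements $b$ and the coefficients of $\phi_N$ can be evaluated at $z$, and for $b\neq0$ the number $|b(z)|$ is within a factor $H^{\varepsilon/3}$ of $H^{-v(b)}$. Evaluating $\phi_N$ at such a $z$ gives a polynomial map $\phi_z$ over $K$, of degree at most $N$. For every $s\in M^r$ with $|s|\leq H^{-2\varepsilon}$, the ultrametric inequality yields
\[
|g(\phi_z(s))|=|g(z)|\quad(g\in\cG),\qquad
|\det(\partial\phi_z/\partial s)(s)|=|\Delta(z)|\geq H^{-\alpha^*-\varepsilon}.
\]
Let $W$ be the image of this polydisc under $\phi_z$. By Lemma \ref{le:bezout}, it has measure at least $cH^{-d_M(\alpha^*+(2r+1)\varepsilon)}$. This gives (2) once $H$ is large.
\end{proof}

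\section{Descent for volumes}

\subsection{Sets defined by inequalities}
Let $P_1,\dots,P_l\in K[x,y]$ be nonzero polynomials, among which are all the coordinates. For $\rho\in\RR_{>0}^l$ put
\[
Y_M(\rho)=\{z\in M^{n+m}\mid|P_j(z)|\leq\rho_j\text{ for all }j\}.
\]

\begin{proposition}\label{prop:thick}
Let $\eta,A>0$. For all large $H$ and all $\rho$ with $H^{-1}\leq\rho_j\leq H$,
\[
\mu_K(\pr Y_K(\rho))\leq H^\eta\,\mu_L(\pr Y_L(\rho))^{1/d}+H^{-A}.
\]
\end{proposition}

\begin{proof}
Suppose that this fails for a sequence $(H_\nu,\rho_\nu)$ with $H_\nu\to\infty$. Then the left-hand side lies between $H^{-A}$ and $H^n$. After passing to a subsequence, there is a $\lambda\in\RR$ with
\begin{equation}\label{eq:contra}
\mu_K(\pr Y_K(\rho_\nu))=H^{-\lambda+o(1)},\qquad
\mu_L(\pr Y_L(\rho_\nu))\leq H^{-d(\lambda+\eta)+o(1)}.
\end{equation}

Put $\Omega_\nu=Y_K(\rho_\nu)$. This is a union of balls whose radius is a fixed negative power of $H$. So there is a $C_1$ such that each nonempty fibre of $\Omega_\nu$ over a point $x$ has measure $b_\nu(x)\geq H^{-C_1}$. Let $\sigma_\nu$ be the outer measure on $\Omega_\nu$ given by $b_\nu(x)^{-1}dx\,dy$. Its total mass is $\mu_K(\pr\Omega_\nu)$, and for $S\subseteq\Omega_\nu$ we have
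\begin{equation}\label{eq:sigma}
\sigma_\nu(S)\leq H^{C_1}\mu_K(S),\qquad\sigma_\nu(S)\leq\mu_K(\pr S).
\end{equation}
Let $\cU$ and $v$ be as in Section \ref{sec:limit}. Lemma \ref{le:small} and the first inequality in \eqref{eq:sigma} show that $\fp=0$. We proceed in three steps.

\smallskip
\emph{Step 1: $\alpha_\rel<+\infty$.}
Let $w$ be a relative coordinate system. Most $z$ lie in $T_K(w,1,H)$. By Lemma \ref{le:upper} and \eqref{eq:sigma}, the part of $\Omega_\nu$ in this set has $\sigma_\nu$-measure at most $cH^{C_1+n-\alpha(w)+m+1}$. By \eqref{eq:large}, we get $\alpha(w)\leq\lambda+C_1+n+m+1$.

\smallskip
\emph{Step 2: $\alpha_e\leq\lambda+\alpha_\rel$ for every $e$.}
Let $u=(u_1,\dots,u_r)$ be a coordinate system in situation (A$_e$), and let $\delta>0$. Apply Proposition \ref{prop:chart} in situation (R), with $M=K$ and $\cG=\cG_u$. Let $S\in\cU$ consist of points $z=(x,y)$ in $T_K(u,\delta,H)$ for which the set $W$ exists.

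For such a point, all of $\{x\}\times W$ lies in $T_K(u,\delta,H)$, because membership depends only on the absolute values of the members of $\cG_u$. So the fibre of $T_K(u,\delta,H)$ over each point of $\pr S_\nu$ has measure at least $H^{-\alpha_\rel-\delta}$. By Fubini's theorem, Lemma \ref{le:upper} and \eqref{eq:sigma},
\[
\sigma_\nu(S_\nu)\leq\mu_K(\pr S_\nu)\leq cH^{\alpha_\rel-\alpha(u)+(r+2)\delta}.
\]
Now \eqref{eq:large} gives $\alpha(u)\leq\lambda+\alpha_\rel+(r+2)\delta$. Let $\delta$ tend to $0$ and take the supremum over $u$.

\smallskip
\emph{Step 3: a large set over $L$.}
Fix $\delta>0$ with $(m+3)\delta<\eta$. Choose a relative coordinate system $w$ with $\alpha(w)\geq\alpha_\rel-\delta$, and then $e$ such that all $w_j$ lie in $K(x^{(e)},y)$. By Step 2 we may apply Proposition \ref{prop:chart} in situation (A$_e$), with $M=L$ and $\cG=\cG_w\cup\{P_1,\dots,P_l\}$.

For arbitrarily large $\nu$ we obtain a point $z\in\Omega_\nu\cap T_K(w,\delta,H)$ and a compact set $W$ of $L$-points, in the coordinates $(x^{(e)},y)$, with
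\[
\mu_L(W)\geq H^{-d(\lambda+\alpha_\rel+\delta)}.
\]
On $W$, the members of $\cG$ have the same absolute values as at $z$. In particular $W\subseteq T_L(w,\delta,H)$. By Lemma \ref{le:upper}, each fibre of $W$ over the $x^{(e)}$-space has measure at most $cH^{-d(\alpha_\rel-(m+2)\delta)}$. So the projection $W'$ of $W$ to that space satisfies
\[
\mu_L(W')\geq cH^{-d(\lambda+(m+3)\delta)}.
\]
Since $|P_j|=|P_j(z)|$ on $W$, we have $\Theta_e(W')\subseteq\pr Y_L(\rho_\nu)$. Finally, $L/K$ is separable, so $\Theta_e$ multiplies $\mu_L$ by a positive constant, which does not depend on $\nu$. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{From inequalities to equations}
We next show that approximate witnesses can be corrected without moving $x$, for all $x$ outside a set of small measure.

\begin{proposition}\label{prop:greenberg}
Let $P\in K[x,y]^l$ and $A>0$. There is a $C\geq1$ such that, for all large $H$, the following holds for all $x\in K^n$ outside a set of measure at most $H^{-A}$. If $|(x,y)|\leq H$ and $|P(x,y)|\leq H^{-C}$, then there is a $y'\in K^m$ with $P(x,y')=0$ and $|y'-y|\leq H^{-A}$.
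\end{proposition}

\begin{proof}
Suppose not. Then there are $H_\nu\to\infty$ with $\mu_K(\pr\Omega_\nu)>H^{-A}$, where $\Omega_\nu$ is the set of $z=(x,y)$ with $|z|\leq H$ and $|P(z)|\leq H^{-\nu}$ for which no such $y'$ exists. Apply Section \ref{sec:limit} with $\sigma_\nu(S)=\mu_K(\pr S)$ and $\lambda=A$. The prime $\fp$ contains the $P_j$, and $\fp\cap R=0$ by Lemma \ref{le:small}.

The fraction field $E$ of $R[y]/\fp$ is finitely generated over $F$. It is also separable over $F$. Indeed, in characteristic $p$ the elements $1,t,\dots,t^{p-1}$ span $F$ over $F^p$, and they are linearly independent over $E^p$ by \eqref{eq:orth}.

Choose $g_1,\dots,g_b\in\fp$ forming a regular system of parameters of $F[y]_{\fp F[y]}$. By separability, some $b\times b$ minor $\Delta$ of $(\partial g_i/\partial y_j)$ is not in $\fp$. There is also an $h\in R[y]\setminus\fp$ such that all $hP_j$ lie in the ideal $(g_1,\dots,g_b)$ of $R[y]$.

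There is a $C_0$ such that, for most $z$, we have $|\Delta(z)|,|h(z)|\geq H^{-C_0}$, and the coefficients of $g_i(x,y+Y)$ and $h(x,y+Y)$, as polynomials in $Y$, are bounded by $H^{C_0}$. For every $C_1$, most $z$ also satisfy $|g_i(z)|\leq H^{-C_1}$ for all $i$. Take $C_1$ large in terms of $C_0$, $b$ and $A$. Hensel's lemma, applied in the variables of the minor, gives a $y'$ with $g_i(x,y')=0$ for all $i$ and $|y'-y|\leq H^{-A-2C_0}$. Then $h(x,y')\neq0$, and hence $P(x,y')=0$. This contradicts $z\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:volume}]
Let $V$ be the zero set of $P\in K[x,y]^l$. Apply Proposition \ref{prop:greenberg} to the local field $L$ in place of $K$, with exponent $A+\eta+1$ and with $H^d$ in place of $H$. Let $C$ be the resulting constant, and let $X'_M$ be the projection of $\{z\in M^{n+m}\cap B\mid|P(z)|\leq H^{-C}\}$.

Clearly $X_K(B)\subseteq X'_K$. Moving $y$ by at most $H^{-1}$ preserves $B$, so
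\[
\mu_L(X'_L)\leq\mu_L(X_L(B))+H^{-d(A+\eta+1)}.
\]
Proposition \ref{prop:thick}, applied with $H^C$, $\eta/C$ and $A+1$, now gives
\[
\mu_K(X_K(B))\leq H^\eta\mu_L(X'_L)^{1/d}+H^{-A-1}\leq H^\eta\mu_L(X_L(B))^{1/d}+2H^{-A-1}.\qedhere
\]
\end{proof}

\section{Reduction to proper formulas}\label{sec:proper}

We say that \emph{resolution of singularities holds in dimension $r$} if the following is true for each field $k$ of the same characteristic as $K$, where in characteristic $p$ we require $[k:k^p]<\infty$. Every integral projective $k$-scheme of dimension at most $r$ is the target of a projective birational morphism from a regular scheme, which is an isomorphism over the regular locus. This holds for all $r$ in characteristic zero \cite{Hir}, and for $r\leq3$ in every characteristic \cite{Lip,CP1,CP2}.

In both $K$ and $L$ we have the equivalence
\begin{equation}\label{eq:strict}
|b|<|a|\iff a\neq0\ \wedge\ |b^d|\leq|ta^d|,
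\end{equation}
because $e_{L/K}\leq d$.

\begin{proposition}\label{prop:proper}
Suppose that $(\exists y\in\VF^m)\,\varphi(x,y_0,y)$, with $\varphi$ quantifier-free, defines the graph $y_0=f(x)$ of a function in $K$ and in $L$. Suppose that all solutions of $\varphi$ in these fields lie on a closed $K$-subvariety $Z$ of dimension at most $n+r$; such a $Z$ always exists for $r=m$. If resolution of singularities holds in dimension $r$, then $f$ is properly definable.
\end{proposition}

\begin{proof}
Let $P_1,\dots,P_l$ be the nonzero polynomials occurring in $\varphi$, together with $1$ and $y_0$. Near a point where no $P_i$ vanishes, the truth value of $\varphi$ is constant. As $y_0$ is determined by $x$, no such point satisfies $\varphi$. So for $r=m$ we can take for $Z$ the hypersurface $\prod_iP_i=0$.

Choose a countable field $k_0\subseteq K$ over which $\varphi$ and $Z$ are defined. In characteristic $p$, close it under Frobenius components, so that $t\in k_0=k_0^p(t)$. Put $F_0=\bigcup_ek_0(x^{(e)})$. For almost all $x\in M^n$, each tuple $x^{(e)}$ is algebraically independent over $k_0$; we call such $x$ \emph{generic}. A generic $x$ gives an embedding $F_0\to M$. This extension is separable, since in characteristic $p$ we have $F_0=F_0^p(t)$ and $t\notin M^p$.

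The generic fibre of $Z$, taken over $F_0$, has dimension at most $r$. Partition it into finitely many regular integral locally closed subschemes $Y$, on each of which every $P_i$ vanishes either identically or nowhere. Fix one such $Y$. Embed it in $\PP^{1+m}\times(\PP^1)^N$, using all ratios $(P_i:P_j)$ with $P_j$ nonzero on $Y$, and resolve its closure. We obtain a regular projective $F_0$-scheme $\tilde Y$ that contains $Y$ as a dense open subscheme, and on which these ratios are morphisms to $\PP^1$. One of the ratios is $(y_0:1)$.

Let $x\in M^n$ be generic. The base change $\tilde Y_x$ of $\tilde Y$ to $M$ is regular, because $M/F_0$ is separable \cite[6.7.4]{EGA}. So it is smooth at its $M$-points, and by the implicit function theorem $Y_x(M)$ is dense in $\tilde Y_x(M)$.

On $Y_x(M)$, the formula $\varphi$ is a Boolean combination of conditions $|a|\leq|b|$ on the ratios $(a:b)$. The same combination defines an open and closed subset $U_x$ of $\tilde Y_x(M)$. By density, $U_x$ is nonempty if and only if $\varphi$ has a solution in $Y_x(M)$. In that case the ratio $(y_0:1)$ equals $(f_M(x):1)$ on a dense subset of $U_x$, and hence on all of $U_x$.

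It remains to describe $U_x$ by a proper formula. Embed $\tilde Y$ in a product of projective spaces that includes the factors $\PP^1$, and quantify over homogeneous coordinates in $\cO$, one of which equals $1$ in each factor. By \eqref{eq:strict}, the negation of $|a|\leq|b|$ on $\PP^1$ is again a non-strict inequality.

The equations of $\tilde Y$ can be taken with coefficients in $k_0[x^{(e)}]$ for some $e$. In characteristic $p$ we introduce $x^{(e)}$ as $\xi/\xi_0$, where $(\xi_0,\xi)$ is a further tuple in $\cO$ with one coordinate equal to $1$, subject to $\xi_0^{p^e}x=\Theta_e(\xi)$. This forces $\xi_0\neq0$, since $\Theta_e$ is injective. We then clear the denominators $\xi_0$ from the equations.

Finally, take the disjunction over all $Y$, using the same two variables for the ratio $(y_0:1)$. These two variables are the polynomials $P$ and $Q$ of Definition \ref{def:proper}.
\end{proof}

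\section{Descent for the $K$-index}

\subsection{Integrability on arbitrary domains}
For a function $f\colon X\to\VF$ and a point $x\in X_M$ with $f_M(x)\neq0$, define the height
\[
h(x)=\max\bigl(1,\,|x|,\,|f_M(x)|,\,|f_M(x)|^{-1}\bigr).
\]

\begin{theorem}\label{th:weighted}
Let $f\colon X\subseteq\VF^n\to\VF$ be properly definable, with $X$ not necessarily bounded, and let $s,\delta>0$. Then
\[
\int_{X_L\cap\{f_L\neq0\}}|f_L|_L^s\,h^{d\delta}\,dx<+\infty
\quad\Longrightarrow\quad
\int_{X_K}|f_K|_K^s\,dx<+\infty .
\]
\end{theorem}

\begin{proof}
We ignore sets of measure zero. For $i\in\ZZ$ and $j\geq0$, put
\[
X_M^{ij}=\{x\in X_M\mid|f_M(x)|=q^i,\ \max(1,|x|)=q^j\},\qquad H=q^{\max(|i|,j)}.
\]
Then $h=H$ on $X_M^{ij}$, so the hypothesis gives
\begin{equation}\label{eq:cheb}
\mu_L(X_L^{ij})^{1/d}\leq c\,q^{-is}H^{-\delta}.
\end{equation}

Put the proper formula for $X$ in disjunctive normal form. Remove the strict inequalities, which involve only $x$, by \eqref{eq:strict}. Then replace each inequality $|a|\leq|b|$ by $(\exists u\in\cO)(a=bu)$. This writes $X$, in both fields, as a finite union of sets
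\[
\{x\mid g(x)\neq0\ \wedge\ (\exists y\in\cO^{m'})\ (x,y)\in V\},
\]
where $V$ is a closed subvariety and $g$ is a nonzero polynomial. At each of these witnesses we have $Q\neq0$ and $f=P/Q$. By Lemma \ref{le:small}, there is a $C\geq1$ such that, for each of the polynomials $g$ and all large $H$, the set $\{x\in K^n\mid|x|\leq H,\ |g(x)|<H^{-C}\}$ has measure at most $H^{-s-\delta}$.

To each $V$ add new variables $u_0,u_1,u_2$ and the equations
\[
u_0\,g(x)=1,\qquad P=u_1Q,\qquad u_1u_2=1 .
\]
If $j>0$, also add a variable $u_3$ and one of the $n$ equations $u_3x_k=1$. This produces finitely many varieties in all. Consider the box $B$ given by
\[
|x|\leq q^j,\quad|y|\leq1,\quad|u_0|\leq H^C,\quad|u_1|\leq q^i,\quad|u_2|\leq q^{-i},\quad|u_3|\leq q^{-j}.
\]
The resulting sets $X_L(B)$ are contained in $X_L^{ij}$, and the sets $X_K(B)$ cover $X_K^{ij}$ up to measure $cH^{-s-\delta}$.

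Apply Theorem \ref{th:volume} with $H^C$ in place of $H$, with $\eta=\delta/(2C)$ and with $A=s+\delta$. Together with \eqref{eq:cheb} and $q^{is}\leq H^s$, it gives
\[
q^{is}\mu_K(X_K^{ij})\leq cH^{-\delta/2}
\]
for all but finitely many $(i,j)$. The remaining sets $X_K^{ij}$ are bounded. Summing over $i$ and $j$ proves the theorem.
\end{proof}

\subsection{Bounded domains and inseparable extensions}

\begin{example}\label{ex:insep}
Let $L$ be any finite inseparable extension of $K=\FF_q((t))$. Then $t\in L^p$, since otherwise $L$ would be linearly disjoint from $K^{1/p}=K(t^{1/p})$ over $K$. Consider the properly definable function $f(x)=1/x$ on
\[
X=\Bigl\{x\Bigm|x\neq0\ \wedge\ (\exists y_0,\dots,y_{p-1}\in\cO)\ x=\sum_{i<p}t^iy_i^p\Bigr\}.
\]
We have $X_K=\cO_K\setminus\{0\}$, so $\ind^K_X(|f|)=1$. But $X_L$ consists of $p$-th powers and thus has measure zero, so $\ind^L_X(|f|)=+\infty$. Likewise, the image of $\psi(y)=\sum_{i<p} t^iy_i^p$ has Minkowski dimension $1$ over $K$ and at most $1/p$ over $L$. Hence separability is also needed in Theorem \ref{th:serre}.
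\end{example}

\begin{proof}[Proof of Theorem \ref{th:index}]
Proposition \ref{prop:proper} reduces cases (b) and (c) to case (a). Intersecting $X$ with a ball that contains $X_K$ can only increase the $L$-index, so we may assume that $X_L$ is bounded as well.

Let $0<s<\ind^L_X(|f|)$. Choose $s'>s$ such that $|f_L|_L^{s'}$ is integrable on $X_L$, and put $\delta=\min(s,s'-s)$. Since $X_L$ is bounded,
\[
|f_L|_L^s\,h^{d\delta}\leq c\bigl(1+|f_L|_L^{s'}\bigr).
\]
By Theorem \ref{th:weighted}, the function $|f_K|_K^s$ is integrable on $X_K$. This proves \eqref{eq:descent}.

The claim about inseparable extensions is Example \ref{ex:insep}. Finally, suppose that there are no parameters and that $L/K$ is any finite extension in characteristic $p$. As a valued field, $L$ is isomorphic to the unramified extension $K'$ of $K$ with the same residue field. So the $L$-index equals the $K'$-index, and we may apply \eqref{eq:descent} to $K'/K$.
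\end{proof}

\begin{remark}
Apply Theorem \ref{th:index} to the restrictions of $f$ to shrinking balls around a point of $K^n$. This gives descent for the index at that point, as defined in \cite{CS}, in each of the cases (a)--(c) and with no boundedness assumption on $X$.
\end{remark}

\subsection{Application to the Serre-Poincar\'e series}

\begin{proof}[Proof of Theorem \ref{th:serre}]
We may assume that $X_K$ is nonempty. Consider the variety of triples $(x,y,u)$ with $y\in V$ and $x=\psi(y)+u$, and the box $B$ given by $|x|\leq1$, $|y|\leq1$ and $|u|\leq q^{-k}$. Then $X_M(B)=X_M+t^k\cO_M^n$. Writing $k'=e_{L/K}k$, we get
\[
\mu_K(X_K(B))=N_{k,K}\,q^{-kn},\qquad\mu_L(X_L(B))=N_{k',L}\,q^{-dkn}.
\]
Theorem \ref{th:volume}, with $H=q^k$ and $A=n+1$, gives
\[
N_{k,K}\leq q^{\eta k}N_{k',L}^{1/d}+q^{-k}
\]
for each $\eta>0$ and all large $k$. Since $N_{k',L}\geq1$, this is the first claim.

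As $q_L^{k'}=q^{dk}$, it follows that
\[
\frac{\log N_{k,K}}{k\log q}\leq\frac{\log N_{k',L}}{k'\log q_L}+o(1).
\]
The numbers $N_{k,L}$ are nondecreasing in $k$. So the upper and lower limits on the right are unchanged if $k'$ runs over all positive integers. The upper and lower limits of the two sides are thus the upper and lower Minkowski dimensions of $X_K$ and $X_L$. Finally, $\lambda_M$ equals $n+1$ minus the upper Minkowski dimension of $X_M$.
\end{proof}

\end{document}
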